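\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\step}[1]{\medskip\noindent{\bf\boldmath #1:}}
\DeclareMathOperator{\diag}{diag}

\title{A Phase Transition in the Parametric Frobenius Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Frobenius number of $n\ge3$ relatively prime positive integers is the largest integer outside the semigroup they generate. Along a linear family $\alpha t+\beta$ it is eventually a quasi-polynomial, usually of order $t^2$. For a random vector of size $t$ it has order $t^{n/(n-1)}$ and obeys a limit law found by Marklof. We locate the transition between these two behaviors. Marklof's law holds in every cube of radius $R$ around a vector of size $t$ once $R/t^{(n-2)/(n-1)}\to\infty$, and for cubes centered on a rational ray this condition is necessary. We also find the threshold for the mean value, which determines the radii for which Arnold's weak asymptotics is valid. Finally, we prove that the Frobenius numbers of $\beta+\alpha,\ldots,\beta+k\alpha$ are asymptotically independent for random $\beta$, and that single families such as $(\floor{\sqrt2t},\floor{\sqrt3t},t)$ obey Marklof's law.
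\end{abstract}

\section{Introduction}
Call an integer vector \emph{primitive} if its entries have no common factor. For a primitive $a\in\Z_+^n$, the \emph{Frobenius number} $F(a)$ is the largest integer that is not a nonnegative integer combination of $a_1,\ldots,a_n$. Throughout, $n\ge3$ is fixed and $d=n-1$. There are two known descriptions of $F(a)$ for large $a$, and they are very different.

The first is algebraic. Roune and Woods \cite{RW15} proved that, for fixed integer vectors $\alpha$ and $\beta$, the function $F(\alpha t+\beta)$ eventually agrees with a quasi-polynomial in $t$ of degree at most 2. For example,
\[F(t,t+1,t+2)=\floor{\frac t2}t-1.\]
They conjectured that polynomial families are also eventually quasi-polynomial. This was proved by Shen \cite{Shen15} and extended to parametric Presburger arithmetic by Bogart, Goodrick, and Woods \cite{BGW17}. These results need $t$ to be the only parameter. They do not say what happens when $\beta$ grows as well.

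The second description is statistical. Let $X$ be the space of lattices of determinant 1 in $\R^d$, with its invariant probability measure $\mu$. For $L\in X$, let $\rho(L)$ be the least $s$ such that the translates by $L$ of the simplex $\{y\in\R^d_{\ge0}: y_1+\cdots+y_d\le s\}$ cover $\R^d$. We call the distribution of $\rho$ under $\mu$ \emph{Marklof's law}, and we write $c_n$ for its mean. Marklof \cite{Marklof10} proved that
\[\Phi(a)=\frac{F(a)+a_1+\cdots+a_n}{(a_1\cdots a_n)^{1/d}}\]
converges to this law when $a$ is a random primitive vector in the dilate by $t$ of a fixed region, and $t\to\infty$. So a typical Frobenius number has order $t^{n/(n-1)}$, rather than $t^2$.

The two descriptions meet in a question of Arnold \cite{Arnold99}, \cite[Problems 1999-8 and 2003-5]{Arnold04}. Average $F(\alpha t+\beta)$ over the cube $\beta\in[-R,R]^n$, where $R\to\infty$ and $R/t\to0$. Arnold expected the result, which he called the \emph{weak asymptotics}, to be a constant times $(\alpha_1\cdots\alpha_n)^{1/d}\,t^{n/d}$. Bounded $R$ is the setting of Roune and Woods, and $R$ comparable to $t$ is the setting of Marklof. Our first two theorems show where one gives way to the other. Let
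\[R_*=t^{(n-2)/(n-1)}\qquad\text{and}\qquad R_{**}=\begin{cases}R_*\log t&\text{if $n=3$,}\\ R_*&\text{if $n\ge4$.}\end{cases}\]

\begin{theorem}\label{thm:main}
Fix $\alpha\in\R^n_{>0}$. As $t\to\infty$, let $c=c(t)\in\R^n$ and $R=R(t)$ satisfy $c/t\to\alpha$ and $R/t\to0$. Choose $a$ uniformly from the primitive vectors in $c+[-R,R]^n$.
\begin{enumerate}
\item If $R/R_*\to\infty$, then $\Phi(a)$ converges in distribution to Marklof's law.
\item If $R/R_{**}\to\infty$, then $\E F(a)\sim c_n(\alpha_1\cdots\alpha_n)^{1/d}\,t^{n/d}$.
\end{enumerate}
\end{theorem}

Both thresholds are sharp on every rational ray. Given a primitive $\alpha\in\Z_+^n$ and $\beta\in\Z^n$, define
\[g(\beta)=\gcd_{i,j}\,(\alpha_i\beta_j-\alpha_j\beta_i)\qquad\text{and}\qquad w(\beta)=\max_i\frac{\beta_i}{\alpha_i}-\min_i\frac{\beta_i}{\alpha_i}.\]

\begin{theorem}\label{thm:sharp}
Fix a primitive $\alpha\in\Z^n_+$. Let $t\to\infty$ through the integers, with $R\to\infty$ and $R/t\to0$. Choose $\beta$ uniformly from the integer vectors in $[-R,R]^n$ for which $a=\alpha t+\beta$ is primitive.
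\begin{enumerate}
\item $\Phi(a)$ converges in distribution to Marklof's law if and only if $R/R_*\to\infty$.
\item If $R/R_*\to0$, then the ratio of $F(a)$ to $g(\beta)t^2/w(\beta)$ tends to $1$ in probability.
\item If $R/R_{**}\to0$, then $\E F(a)/t^{n/d}\to\infty$.
\end{enumerate}
\end{theorem}

We will see that $g(\beta)t^2/w(\beta)$ is the leading term of the Roune--Woods quasi-polynomial. So that term governs $F$ all the way up to $R_*$, and Marklof's law takes over immediately afterward. On a rational ray, Arnold's weak asymptotics is true above $R_{**}$ and false below it.

Rational rays are exceptional, however. Around a typical vector, even the nearest neighbors have unrelated Frobenius numbers.

\begin{theorem}\label{thm:indep}
Let $r_1,\ldots,r_k\in\Z^n$ be distinct vectors that lie in a linear subspace of dimension $n-2$; for example, $r_j=j\alpha$ with $\alpha\neq0$. Choose $\beta$ uniformly from the integer vectors in $[N,2N]^n$ for which every $\beta+r_j$ is primitive. As $N\to\infty$, the tuple $\big(\Phi(\beta+r_1),\ldots,\Phi(\beta+r_k)\big)$ converges in distribution to $k$ independent copies of Marklof's law.
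\end{theorem}

It follows that Arnold's expectation is correct, with no restriction on the radius, for almost every center.

\begin{cor}\label{cor:almost}
Let $R=R(N)\to\infty$, however slowly, with $R/N\to0$. Let $f$ be a bounded continuous function, or let $f(x)=x$. For all but $o(N^n)$ integer vectors $c\in[N,2N]^n$, the mean of $f(\Phi(a))$ over the primitive $a\in c+[-R,R]^n$ is $\int f(\rho)\,d\mu+o(1)$.
\end{cor}

Our last theorem returns to a single family with one parameter. With rational slopes, the family below has a quasi-polynomial Frobenius number, by \cite{RW15}. With independent algebraic slopes it behaves like a random vector.

\begin{theorem}\label{thm:real}
Let $\alpha_1,\ldots,\alpha_d$ be positive algebraic numbers such that $1,\alpha_1,\ldots,\alpha_d$ are linearly independent over $\Q$, and let $a(t)=(\floor{\alpha_1t},\ldots,\floor{\alpha_dt},t)$. Choose $t$ uniformly from the positive integers up to $T$ for which $a(t)$ is positive and primitive. As $T\to\infty$, $\Phi(a(t))$ converges in distribution to Marklof's law.
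\end{theorem}

The statistical study of Frobenius numbers includes work of Bourgain and Sinai \cite{BS07}; of Ustinov \cite{Ustinov09}, who found the mean for $n=3$ (where $c_3=8/\pi$) with a power-saving error term; of Aliev, Henk, and Hinrichs \cite{AHH11} on the order of the mean; and of Str\"ombergsson \cite{Strom12} on the tail of the limit law. Li \cite{Li15} made Marklof's theorem effective. Einsiedler, Mozes, Shah, and Shapira \cite{EMSS16} proved the underlying equidistribution with one coordinate held fixed, and El-Baz, Huang, and Lee \cite{EHL23} made that effective. Error terms of this kind give access to cubes of radius $t^{1-\delta}$ for some $\delta>0$, but to our knowledge the true range was not known for any $n$. Bersudsky, Kim, and Lim \cite{BKL26} recently obtained Marklof's law on certain lower-dimensional varieties. As in \cite{EMSS16}, we use Hecke operators. The new ingredient for Theorem \ref{thm:main} is a counting argument that loses nothing in the exponent. We do not determine the threshold on irrational rays, and we do not know whether Theorem \ref{thm:indep} holds for arbitrary shifts.

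Section 2 illustrates the threshold with three generators. Section 3 deduces Theorem \ref{thm:main} from several lemmas, which are proved in Section 4. Theorem \ref{thm:sharp} is proved in Section 5, Theorem \ref{thm:indep} and its corollary in Section 6, and Theorem \ref{thm:real} in Section 7.

All of the proofs begin by replacing $a$ with a lattice.

\begin{definition}
For $q\in\Z_+$ and $b\in\Z^m$, let $L(b,q)=\{y\in\Z^m: b\cdot y\equiv0\bmod q\}$. For a primitive $a\in\Z_+^n$, let $a^\perp=\{x\in\Z^n:a\cdot x=0\}$, and let
\[\LL_a=(a_1\cdots a_n)^{-1/d}\,\{(a_1x_1,\ldots,a_dx_d): x\in a^\perp\}\in X.\]
\end{definition}

\begin{lemma}\label{lemma:lattice}
Let $a\in\Z^n_+$ be primitive.
\begin{enumerate}
\item The number $F(a)+\sum a_i$ is the least $s$ such that the translates by $a^\perp$ of the simplex $S_s=\{x\in\R^n_{\ge0}:a\cdot x=s\}$ cover the hyperplane $a\cdot x=s$. Equivalently, $\Phi(a)=\rho(\LL_a)$.
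\item Let $\ell_1,\ldots,\ell_n$ be a basis of $\Z^n$. Let $b=(\ell_1\cdot a,\ldots,\ell_d\cdot a)$ and $q=\ell_n\cdot a$, and suppose that $q>0$. Let $H$ be the matrix whose $i$th column consists of the first $d$ coordinates of $\ell_i-(b_i/q)\ell_n$. Then $|\det H|=a_n/q$ and
\[\LL_a=h_a\,q^{-1/d}L(b,q),\]
where $h_a$ is the positive multiple of $\diag(a_1,\ldots,a_d)H$ with determinant $\pm1$.
\end{enumerate}
\end{lemma}

Note that $h_a$ depends only on the direction of $a$, and does so continuously.

\section{An Example}
Let $t$ be a large prime, and let $a=(t+\beta_1,t+\beta_2,t)$, where $1\le\beta_1,\beta_2\le R$ and $R/t\to0$. We argue informally in this section. By Lemma \ref{lemma:lattice},
\[F(a)\approx t^{3/2}\rho\big(t^{-1/2}L(\beta,t)\big).\]
The lattice $L(\beta,t)$ depends only on the ratio $\beta_1:\beta_2$ modulo $t$. There are $t+1$ possible ratios and $R^2$ choices of $\beta$, so we should expect a change at $R=\sqrt t$.

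\step{The case $R/\sqrt t\to0$} Let $g=\gcd(\beta_1,\beta_2)$. The lattice contains the vector $(\beta_2,-\beta_1)/g$, which is much shorter than $\sqrt t$. Its points therefore lie closely spaced along the parallel lines $\beta\cdot y\in gt\Z$. A triangle of side $s$ reaches from one line to the next when $s=gt/\max\beta_i$, and a slightly larger triangle covers. Thus $F(a)\approx gt^2/\max\beta_i$ (cf.\ Lemma \ref{lemma:quadratic}). For $\beta=(1,2)$ this is the $t^2/2$ of the introduction.

\step{The case $R/\sqrt t\to\infty$} Fix a ratio, represented by $b$. The vectors $\beta$ with this ratio are, apart from multiples of $t$, the points of the lattice $\Z b+t\Z^2$, which has determinant $t$. For most ratios this lattice has a basis of vectors of length $O(\sqrt t)$. It then has about $R^2/t$ points in any square of side $R$, \emph{wherever that square is placed}. These ratios already account for nearly all of the $R^2$ points of the square, so the remaining ratios cannot receive many. Hence the ratio of $\beta$ is nearly uniformly distributed (cf.\ Lemma \ref{lemma:count}). The $t+1$ corresponding lattices equidistribute in $X$ (cf.\ Lemma \ref{lemma:hecke}), and we obtain Marklof's law.

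\medskip
In general the modulus is composite, which calls for a sieve. For the mean value we must also control the rare ratios for which $\rho$ is large.

\section{Proof of Theorem \ref{thm:main}}
We use $\ll$ and $\asymp$ with constants that depend only on $n$ and on the fixed vectors in our theorems, unless a subscript says otherwise. Vectors are measured in the maximum norm, cubes have sides parallel to the axes, and $p$ always denotes a prime. We need some standard facts \cite{Cassels59} about the successive minima $\lambda_1\le\cdots\le\lambda_m$ of a lattice $L$ of rank $m$. Their product is $\asymp\det L$; there is a basis with lengths $\asymp\lambda_i$; and the dual lattice satisfies $\lambda_m(L)\lambda_1(L^*)\asymp1$. The function $\rho$ is continuous on $X$, and $\rho\asymp\lambda_d$.

Call $b\in\Z^d$ \emph{primitive mod $q$} if $\gcd(b_1,\ldots,b_d,q)=1$. Let $\PP_q$ be the set of residues of such vectors, up to multiplication by units mod $q$. Each class has $\varphi(q)$ residues, and
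\begin{equation}\label{eq:size}
\varphi(q)\,|\PP_q|=q^d\prod_{p\mid q}(1-p^{-d})\asymp q^d.
\end{equation}
If $b$ has class $P$, we write
\[L_P=L(b,q),\qquad \Lambda_P=qL_P^*=\Z b+q\Z^d,\qquad \rho_P=\rho(q^{-1/d}L_P).\]
The $L_P$ are exactly the sublattices of $\Z^d$ with cyclic quotient of order $q$, and $\det\Lambda_P=q^{d-1}$. The first two lemmas describe a uniformly random class.

\begin{lemma}\label{lemma:hecke}
Let $q\to\infty$, and let $h=h(q)$ be real matrices with $\det h=\pm1$ and $\|h\|\le q^{o(1)}$. If $P$ is uniform in $\PP_q$, then $hq^{-1/d}L_P$ converges in distribution to $\mu$.
\end{lemma}

\begin{lemma}\label{lemma:tail}
Let $1\le m\le d$, and let $\lambda,K>0$.
\begin{enumerate}
\item If $b$ is uniform in $(\Z/q\Z)^m$, then $\Pr\big(\lambda_m(L(b,q))\ge\lambda\big)\ll q\lambda^{-m}$.
\item If $P$ is uniform in $\PP_q$, then $\Pr(\rho_P\ge K)\ll K^{-d}$. Also $\mu(\rho\ge K)\ll K^{-d}$.
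\end{enumerate}
\end{lemma}

The next lemma is the heart of the proof. It says that a cube with many more points than there are classes is spread evenly over the classes. The effect of the large prime factors of $q$ is measured by
\[s_z(q)=\sum_{p\mid q,\ p>z}\frac1p.\]

\begin{lemma}\label{lemma:count}
Let $B\subset\R^d$ be any cube of side $R$, and suppose that $V=R^d/q^{d-1}\ge1$. Let $m(P)$ be the number of integer points of $B$ that are primitive mod $q$ and have class $P$.
\begin{enumerate}
\item We have $\sum_Pm(P)=R^d\prod_{p\mid q}(1-p^{-d})+O(R^{d-1/2})$.
\item For all $z,K\ge1$,
\[R^{-d}\sum_{P\in\PP_q}\left|m(P)-\frac{\varphi(q)}qV\right|\ll s_z(q)+K^{-d}+O_{z,K}\big(V^{-1/(2d)}\big).\]
\end{enumerate}
\end{lemma}

We now let $q$ vary as well. Most $q$ in a long interval have small $s_z(q)$, which leads to the following.

\begin{lemma}\label{lemma:cube}
Let $N\to\infty$, and let $C\subset\R^d\times[N,2N]$ be any cubes whose side $R$ satisfies $R/N^{(d-1)/d}\to\infty$. Then $C$ contains $\asymp R^n$ primitive vectors. Choose one of them, $(b,q)$, uniformly, and let $P\in\PP_q$ be the class of $b$.
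\begin{enumerate}
\item If $h=h(N)$ has $\det h=\pm1$ and $\|h\|\le N^{o(1)}$, then $hq^{-1/d}L_P$ converges in distribution to $\mu$.
\item For $K\ge1$,
\[\E\big[\rho_P\mathbf 1_{\rho_P>K}\big]\ll\begin{cases}K^{-1}+R^{-1}\sqrt N\log N&\text{if $d=2$,}\\K^{-1/2}&\text{if $d\ge3$.}\end{cases}\]
\end{enumerate}
\end{lemma}

To prove Theorem \ref{thm:main}, apply Lemma \ref{lemma:lattice}(2) with the standard basis, so that $a=(b,q)$. Let $N\asymp t$ be the least last coordinate in the cube, and note that $(d-1)/d=(n-2)/(n-1)$. As $a/t\to\alpha$ uniformly on the cube, $h_a$ tends to a fixed matrix $h$. By Lemma \ref{lemma:cube}(1), $\LL_a$ converges in distribution to $\mu$. Since $\Phi(a)=\rho(\LL_a)$, this proves part 1.

For part 2, we have $\Phi(a)\asymp\rho_P$. If $R/R_{**}\to\infty$, then Lemma \ref{lemma:cube}(2) shows that $\Phi(a)$ is uniformly integrable, and so $\E\Phi(a)\to c_n$. Finally, $a_1\cdots a_n\sim\alpha_1\cdots\alpha_nt^n$ and $\sum a_i\ll t$, which gives the stated formula for $\E F(a)$.

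\section{Proofs of Lemmas}
\begin{proof}[Proof of Lemma \ref{lemma:lattice}]
Dropping the last coordinate maps $a^\perp$ onto $L((a_1,\ldots,a_d),a_n)$, which has determinant $a_n$, and it maps $S_s$ onto $\{y\in\R^d_{\ge0}:\sum a_iy_i\le s\}$. In these coordinates, part 1 is a theorem of Kannan \cite{Kannan92}. Rescaling the axes gives $\Phi(a)=\rho(\LL_a)$.

For part 2, the vector $x=\sum_{i\le n}y_i\ell_i$ is orthogonal to $a$ exactly when $\sum_{i\le d}b_iy_i+qy_n=0$. So $a^\perp$ consists of the vectors $\sum_{i\le d}y_i\big(\ell_i-(b_i/q)\ell_n\big)$ with $y\in L(b,q)$, and its first $d$ coordinates form the lattice $HL(b,q)$. Since $(b,q)$ is primitive, $\det L(b,q)=q$. Comparing determinants gives both claims.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:hecke}]
For a function $f$ on $X$, let $T_qf(L)$ be the average of $f(q^{-1/d}L')$ over the sublattices $L'\subseteq L$ with cyclic quotient of order $q$. This Hecke operator commutes with the action of $\mathrm{SL}_d(\R)$ and preserves integrals. There is a $\kappa>0$ such that
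\[\Big\|T_qf-\int f\,d\mu\Big\|_2\ll q^{-\kappa}\|f\|_2;\]
see Clozel, Oh, and Ullmo \cite{COU01} (the case $d=2$ is classical). We must show that $T_qf(h\Z^d)\to\int f\,d\mu$ for continuous $f$ of compact support.

Given $\varepsilon>0$, we have $|f(gL)-f(L)|\le\varepsilon$ for all $L$ and all $g$ in some neighborhood $U$ of the identity. The same then holds for $T_qf$. The map $g\mapsto gh\Z^d$ is injective on a ball about the identity of radius $\gg(\|h\|\|h^{-1}\|)^{-1}\ge q^{-o(1)}$, so $\mu(Uh\Z^d)\ge q^{-o(1)}$. If $T_qf(h\Z^d)$ differed from $\int f\,d\mu$ by more than $2\varepsilon$, the norm above would be at least $\varepsilon q^{-o(1)}$. This is impossible for large $q$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:tail}]
Suppose that $L(b,q)^*=\Z^m+\Z b/q$ has a nonzero vector of norm at most $\eta<1$. This vector is congruent to $jb/q$ modulo $\Z^m$ for some $0<j<q$, and the denominator $q'$ of $j/q$ is at least $1/\eta$. For each such $j$, the coordinates of $jb/q$ are independent and uniform in $\frac1{q'}\Z/\Z$. Each is within $\eta$ of an integer with probability at most $(2\eta q'+1)/q'\le3\eta$. So $\Pr(\lambda_1(L^*)\le\eta)\le q(3\eta)^m$, a bound that is trivially true for $\eta\ge1$ as well. Part 1 follows by duality.

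By (\ref{eq:size}), a random $b\in(\Z/q\Z)^d$ is primitive mod $q$ with probability $\gg1$. So part 1 with $\lambda\asymp Kq^{1/d}$ gives the bound for $\rho_P$. The bound for $\mu$ follows on letting $q\to\infty$ and using Lemma \ref{lemma:hecke}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:count}]
For each $g\mid q$, the cube contains $(R/g)^d+O(R^{d-1})$ points of $g\Z^d$. Since $R\ge q^{1/2}$, the number of divisors of $q$ is $O(R^{1/2})$. Part 1 follows by M\"obius inversion.

For part 2, write $s=s_z(q)$ and $\bar m=V\varphi(q)/q$. By (\ref{eq:size}) and part 1,
\begin{equation}\label{eq:total}
|\PP_q|\,\bar m\le R^d\qquad\text{and}\qquad\sum_Pm(P)=|\PP_q|\,\bar m+O\big(R^dV^{-1/(2d)}\big).
\end{equation}
In particular the left side of part 2 is $O(1)$, so we may assume that $s\le1/2$. Let $Q$ be the product of the primes $p\le z$ dividing $q$, and let $q'$ be the largest divisor of $q$ that is prime to $Q$. Then
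\begin{equation}\label{eq:rough}
\sum_{g\mid q'}\frac1g\le\prod_{p\mid q'}\Big(1-\frac1p\Big)^{-1}=1+O(s).
\end{equation}
Let $m'(P)$ be the number of points of $\Lambda_P\cap B$ that are not divisible by any prime factor of $Q$. The points counted by $m(P)$ are the points of $\Lambda_P\cap B$ that are primitive mod $q$, so $m(P)\le m'(P)$.

\step{Small primes} Call $P$ \emph{good} if $\rho_P\le K$. By Lemma \ref{lemma:tail}, all but a fraction $O(K^{-d})$ of the classes are good. If $P$ is good, then all successive minima of $L_P$ are $\asymp_Kq^{1/d}$. Hence $Q\Lambda_P$ has a fundamental cell of diameter $\ll_{z,K}q^{(d-1)/d}=RV^{-1/d}$. Each coset of $Q\Lambda_P$ therefore has $VQ^{-d}\big(1+O_{z,K}(V^{-1/d})\big)$ points in $B$.

Let $b$ represent $P$. A point $jb+qy$ of $\Lambda_P$ is divisible by $p\mid Q$ exactly when $p\mid j$. So $m'(P)$ counts the points of $B$ in a fraction $\varphi(Q)/Q$ of the $Q^d$ cosets of $Q\Lambda_P$ in $\Lambda_P$. Using (\ref{eq:rough}), we get
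\begin{equation}\label{eq:good}
m'(P)=\bar m\big(1+O(s)+O_{z,K}(V^{-1/d})\big)\qquad\text{for good $P$.}
\end{equation}

\step{Large primes} The sum $\sum_P\big(m'(P)-m(P)\big)$ counts pairs $(x,P)$ such that $x\in\Lambda_P\cap B$ and $g=\gcd(x_1,\ldots,x_d,q)$ is a divisor of $q'$ greater than 1. Such an $x$ has order $q/g$ in $(\Z/q\Z)^d$. There are $\varphi(q/g)|\PP_{q/g}|$ elements of this order, permuted transitively by $\mathrm{GL}_d(\Z/q\Z)$, and each cyclic group $\Lambda_P/q\Z^d$ contains $\varphi(q/g)$ of them. So the number of classes $P$ with $x\in\Lambda_P$ is
\[\frac{|\PP_q|}{|\PP_{q/g}|}\le g^{d-1}\prod_{p\mid g}\Big(1-\frac1p\Big)^{-1}\ll g^{d-1},\]
by (\ref{eq:size}) and (\ref{eq:rough}). The cube contains $O\big((R/g)^d+1\big)$ multiples of $g$. Applying (\ref{eq:rough}) twice more,
\begin{equation}\label{eq:large}
\sum_P\big(m'(P)-m(P)\big)\ll R^d\sum_{g\mid q',\,g>1}\frac1g+\sum_{g\mid q'}g^{d-1}\ll R^ds+q^{d-1}=R^d(s+V^{-1}).
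\end{equation}

\medskip
By (\ref{eq:total}), (\ref{eq:good}), and (\ref{eq:large}), the good classes contribute at most the claimed amount to $\sum|m(P)-\bar m|$. Over the other classes, $\sum\bar m\ll K^{-d}R^d$. Over the same classes, (\ref{eq:total}) shows that $\sum(m(P)-\bar m)$ is the negative of the corresponding sum over good classes, up to $O(R^dV^{-1/(2d)})$. Since $|m(P)-\bar m|\le(m(P)-\bar m)+2\bar m$, this completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:cube}]
The coordinate $q$ ranges over an interval of length $R$, and each slice of $C$ is a cube as in Lemma \ref{lemma:count}, with $V\asymp R^d/N^{d-1}\to\infty$. By part 1 of that lemma, each slice contains $\asymp R^d$ primitive vectors. So there are $\asymp R^n$ in all, and each $q$ has probability $\asymp1/R$. Thus
\[\E s_z(q)\ll\sum_{z<p\le2N}\frac1p\Big(\frac1p+\frac1R\Big)\le\frac1z+o(1).\]
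Now use Lemma \ref{lemma:count}(2), first letting $N\to\infty$ and then $z,K\to\infty$. On average over $q$, the total variation distance between the law of $P$ given $q$ and the uniform law on $\PP_q$ tends to 0. Part 1 follows from Lemma \ref{lemma:hecke}.

For part 2, let $\E_q$ denote the uniform average over $\PP_q$. We have $|\PP_q|V\le R^dq/\varphi(q)$ and $q/\varphi(q)\ll\sum_{e\mid q}1/e$. The last expression has bounded mean over our interval, because $R\gg\log N$. It therefore suffices to prove the stated bound, for each $q$, for
\[I=\E_q\Big[\frac{m(P)}V\,\rho_P\mathbf 1_{\rho_P>K}\Big].\]

\step{The case $d\ge3$} For $L\in X$, let $f_r(L)$ be the number of points of $L^*$ in $[-r,r]^d$. Covering a slice by $O(V)$ cubes of side $q^{(d-1)/d}$ shows that $m(P)\ll Vf_1(q^{-1/d}L_P)$. We have $f_1(L)\le f_2(gL)$ for all $g$ in a fixed neighborhood of the identity, and so
\[\E_q\big[f_1(q^{-1/d}L_P)^2\big]=T_q(f_1^2)(\Z^d)\le T_q(f_2^2)(g\Z^d).\]
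Integrating over $g$ bounds this by a constant times $\int T_q(f_2^2)\,d\mu=\int f_2^2\,d\mu$, which is finite for $d\ge3$ by Rogers' second moment formula \cite{Rogers55}. Lemma \ref{lemma:tail}(2) gives $\E_q[\rho_P^2\mathbf 1_{\rho_P>K}]\ll K^{-1}$, so $I\ll K^{-1/2}$ by Cauchy--Schwarz.

\step{The case $d=2$} Here $\lambda_1(\Lambda_P)\asymp\sqrt q/\rho_P$, and in particular $\rho_P\ll\sqrt q$. Counting in a reduced basis,
\[m(P)\ll\Big(1+\frac R{\lambda_1(\Lambda_P)}\Big)\Big(1+\frac R{\lambda_2(\Lambda_P)}\Big)\ll V+V^{1/2}\rho_P.\]
Lemma \ref{lemma:tail}(2) gives $\E_q[\rho_P\mathbf 1_{\rho_P>K}]\ll K^{-1}$ and $\E_q[\rho_P^2]\ll\log q$. Hence $I\ll K^{-1}+V^{-1/2}\log q$, where $V^{1/2}\asymp R/\sqrt N$.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}
Choose a basis $\ell_1,\ldots,\ell_n$ of $\Z^n$ with $\ell_i\cdot\alpha=0$ for $i\le d$ and $\ell_n\cdot\alpha=1$. Let $\bar\beta=(\ell_1\cdot\beta,\ldots,\ell_d\cdot\beta)$ and $\beta_0=\ell_n\cdot\beta$. Then $g=g(\beta)$ is the gcd of the entries of $\bar\beta$, and $a$ has coordinates $(\bar\beta,t+\beta_0)$. So $a$ is primitive exactly when $\gcd(t+\beta_0,g)=1$, and for large $t$ this forces $\bar\beta\ne0$. Let
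\[M=\{x\in\Z^n:\alpha\cdot x=\beta\cdot x=0\},\]
a lattice of rank $d-1$.

\begin{lemma}\label{lemma:quadratic}
If $a$ is primitive and $t$ is large, then
\[\frac g\omega\le F(a)+\sum a_i\le\frac g\omega+O\big(t\lambda_{d-1}(M)\big),\quad\text{where}\quad\omega=\max_i\frac{\alpha_i}{a_i}-\min_i\frac{\alpha_i}{a_i}=\frac{w(\beta)}{t^2}\Big(1+O\Big(\frac Rt\Big)\Big).\]
\end{lemma}

\begin{proof}
The estimate for $\omega$ follows from $\alpha_i/a_i=1/(t+\beta_i/\alpha_i)$. If $x=\sum y_i\ell_i$, then $\alpha\cdot x=y_n$ and $a\cdot x=\sum_{i\le d}\bar\beta_iy_i+(t+\beta_0)y_n$. So the values of $\alpha\cdot x$ on $a^\perp$ are exactly the multiples of $g$. Its values on $S_s$ fill an interval of length $s\omega$. By Lemma \ref{lemma:lattice}(1), this gives the lower bound.

For the upper bound, let $s_0=g/\omega$ and $s_1=Ct\lambda_{d-1}(M)$, with $C$ a large constant. Let $x_1$ be the barycenter of $S_{s_1}$, whose coordinates are $s_1/(na_i)$. Given a real $x$ with $a\cdot x=s_0+s_1$, we can choose $y\in a^\perp$ and $x_0\in S_{s_0}$ so that $x-x_1-y-x_0$ is orthogonal to $\alpha$. It is also orthogonal to $a$, so it lies in the span of $M$. After changing $y$ by an element of $M$, it has norm $O(\lambda_{d-1}(M))$. If $C$ is large enough, then $x-y-x_0\in S_{s_1}$, and hence $x-y\in S_{s_0+s_1}$.
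\end{proof}

For fixed $\beta$, the lemma says that $F(\alpha t+\beta)=g(\beta)t^2/w(\beta)+O(t)$, as promised in the introduction. Since $w(\beta)\ll R$, it also gives
\begin{equation}\label{eq:lower}
F(a)+\sum a_i\gg\frac{g(\beta)\,t^2}R.
\end{equation}

Next we estimate how often $g(\beta)$ is large. For a small constant $\delta>0$, our cube contains every $\beta$ with $|\bar\beta|,|\beta_0|\le\delta R$. Fix $g\le\delta R$. There are $\gg(R/g)^d$ such $\bar\beta$ whose entries have gcd $g$, and $\gg R\varphi(g)/g$ such $\beta_0$ with $\gcd(t+\beta_0,g)=1$. Hence
\begin{equation}\label{eq:gcd}
\Pr\big(g(\beta)=g\big)\gg\varphi(g)\,g^{-d-1}\qquad\text{for $g\le\delta R$.}
\end{equation}
The count for $g=1$ also shows that $a$ is primitive for $\gg R^n$ of the $\beta$ in the cube.

\step{Part 1} Sufficiency is Theorem \ref{thm:main}(1). Suppose instead that $R\le CR_*$ along a subsequence. Then (\ref{eq:lower}) gives $\Phi(a)\gg_Cg(\beta)$. Summing (\ref{eq:gcd}) over a range $g\asymp_CK$, we get
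\[\liminf\Pr\big(\Phi(a)\ge K\big)\gg_CK^{1-d}\]
along this subsequence, for each large $K$. But $\mu(\rho\ge K)\ll K^{-d}$, by Lemma \ref{lemma:tail}(2). So $\Phi(a)$ does not converge to Marklof's law.

\step{Part 2} Let $q=|\bar\beta|\ll R$. Up to order and sign, $\bar\beta=(b,q)$ with $b\in[-q,q]^{d-1}$. The lattice $M$ is a fixed linear image of $\{y\in\Z^d:\bar\beta\cdot y=0\}$, and dropping the last coordinate maps the latter onto $L(b,q)$ with bounded distortion. By Lemma \ref{lemma:tail}(1) with $m=d-1$, the number of $\bar\beta$ with $\lambda_{d-1}(M)\ge\lambda$ is $\ll\sum_{q\ll R}q^d\lambda^{1-d}\ll R^{d+1}\lambda^{1-d}$. Each $\bar\beta$ comes from $O(R)$ vectors $\beta$. Thus
\[\Pr\big(\lambda_{d-1}(M)\ge KR^{1/(d-1)}\big)\ll K^{1-d}.\]
Outside this event, the error $O(t\lambda_{d-1}(M))$ in Lemma \ref{lemma:quadratic}, which also absorbs $\sum a_i$, is
\[\ll KtR^{1/(d-1)}=K\,\frac{t^2}R\Big(\frac R{R_*}\Big)^{d/(d-1)}.\]
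The main term is $\gg t^2/R$. Letting $t\to\infty$ and then $K\to\infty$ proves the claim.

\step{Part 3} By (\ref{eq:lower}) and (\ref{eq:gcd}),
\[\E F(a)+O(t)\gg\frac{t^2}R\sum_{g\le\delta R}\frac{\varphi(g)}{g^d}.\]
The sum is $\gg1$, and for $d=2$ it is $\gg\log R$. Since $t^2=t^{n/d}R_*$, the right side divided by $t^{n/d}$ is $\gg R_*/R$, and for $d=2$ it is $\gg R_*(\log R)/R$. This tends to infinity when $R/R_{**}\to0$.

\section{Proof of Theorem \ref{thm:indep} and Corollary \ref{cor:almost}}
Choose a basis $\ell_1,\ldots,\ell_n$ of $\Z^n$ with $\ell_d$ and $\ell_n$ orthogonal to every $r_j$. If $\beta$ has coordinates $(b,q)$ as in Lemma \ref{lemma:lattice}(2), then $\beta+r_j$ has coordinates $(b+v_j,q)$, where $v_1,\ldots,v_k\in\Z^d$ are distinct and have last coordinate 0. Let $\Omega_q$ be the set of $b\in(\Z/q\Z)^d$ for which every $b+v_j$ is primitive mod $q$. A prime $p\mid q$ excludes at most $\min(k,p^{d-1})$ of the $p^d$ residues, so $|\Omega_q|\gg q^d$. The same sieve shows that there are $\gg N^n$ admissible $\beta$ in the theorem.

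\begin{lemma}\label{lemma:joining}
Let $\mathcal Q$ be a set of positive integers such that $\varepsilon_z=\sup_{q\in\mathcal Q}s_z(q)$ tends to $0$ as $z\to\infty$. Choose $b$ uniformly from $\Omega_q$, and let $q\to\infty$ in $\mathcal Q$. Then every subsequential limit $\nu$ of the law of
\[\Big(\frac bq,\ q^{-1/d}L(b+v_1,q),\ \ldots,\ q^{-1/d}L(b+v_k,q)\Big)\in(\R/\Z)^d\times X^k\]
is the product of an absolutely continuous probability measure on the torus with $\mu^k$.
\end{lemma}

\begin{proof}
The idea is to find enough symmetries of $\nu$ to run Furstenberg's argument for multiple averages in weakly mixing systems \cite{Furstenberg77}. For $v\in\Z^d$ with $v_d=0$, define the shears
\[\sigma_v(b)=b+b_dv\qquad\text{and}\qquad u_v(y)=y-(v\cdot y)e_d,\]
where $e_1,\ldots,e_d$ is the standard basis. Then $\sigma_v(b)\cdot u_v(y)=b\cdot y$, and so $L(\sigma_vb,q)=u_vL(b,q)$. If $v\ne0$, then $u_v$ is a mixing transformation of $(X,\mu)$, by the Howe--Moore theorem \cite{HM79}.

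\step{Single factors} Since $|\Omega_q|\gg q^d$, the torus marginal of $\nu$ is at most a constant times Lebesgue measure. Likewise each $b+v_j$ has any given class with probability $\ll1/|\PP_q|$. By Lemma \ref{lemma:hecke}, no mass escapes, and each marginal of $\nu$ on $X$ is at most a constant times $\mu$.

Let $\sigma=\sigma_{e_1}$ and $u=u_{e_1}$. We have $\sigma(b+v_j)=\sigma(b)+v_j$, so $\sigma$ permutes $\Omega_q$, and $\nu$ is invariant under $\sigma\times u\times\cdots\times u$. As $u$ is ergodic, each marginal on $X$ equals $\mu$.

\step{A second symmetry} Let $\gamma$ be a uniform unit mod $q$, independent of $b$, and let $c=\gamma b$. Then
\[L(b+v_j,q)=L(c+\gamma v_j,q).\]
The pair $(c,\gamma)$ is uniform on the set $\Omega'$ of pairs for which $\gamma$ is a unit and every $c+\gamma v_j$ is primitive mod $q$. Fix an index $i$ and an integer $m$, and consider the bijection
\[(c,\gamma)\longmapsto(c-mc_dv_i,\ \gamma+mc_d)\]
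of $(\Z/q\Z)^{d+1}$. It replaces each $c+\gamma v_j$ by its image under $\sigma_{v_j-v_i}^m$. So it preserves primitivity, and it acts on the $k$ lattices by $U_i^m$, where
\[U_i=u_{v_1-v_i}\times\cdots\times u_{v_k-v_i}.\]
A point of $\Omega'$ leaves $\Omega'$ only if some $p\mid q$ divides $\gamma+mc_d$. This requires $p\nmid m$, and then it determines $c_d$ mod $p$. If $z!$ divides $m$, it follows that at most $\varphi(q)q^ds_z(q)\ll\varepsilon_z|\Omega'|$ points leave. Hence, for bounded continuous $G$ on $X^k$,
\begin{equation}\label{eq:invariance}
\int G\circ U_i^m\,d\nu=\int G\,d\nu+O\big(\varepsilon_z\|G\|_\infty\big)\qquad\text{for all $m\in z!\,\Z$.}
\end{equation}

\step{Independence of the lattices} We show by induction on $|J|$ that the marginal of $\nu$ on the factors indexed by $J\subseteq\{1,\ldots,k\}$ is $\mu^J$. Take $i\in J$, and let $f$ and $G$ be bounded continuous functions of the factor $i$ and of the factors in $J\setminus\{i\}$, respectively. Since $U_i$ fixes the $i$th factor, (\ref{eq:invariance}) gives
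\[\int fG\,d\nu=\int f\cdot\frac1A\sum_{m=1}^AG\circ U_i^{z!m}\,d\nu+O_{f,G}(\varepsilon_z).\]
On the factors in $J\setminus\{i\}$, the measure is a power of $\mu$ by induction, and $U_i^{z!}$ is a product of mixing maps and so is ergodic. By the mean ergodic theorem, the inner average tends to $\int G\,d\nu$ in $L^2$. Letting $A\to\infty$ and then $z\to\infty$, we get $\int fG\,d\nu=\int f\,d\nu\int G\,d\nu$, as needed.

\step{Independence from the torus} Let $G$ be bounded and continuous on $X^k$ with mean zero, let $\xi\in\Z^d$, and write $e(\theta)=e^{2\pi i\theta}$ and $U=u\times\cdots\times u$. By invariance under $\sigma\times U$,
\[\int e(\xi\cdot x)G(y)\,d\nu(x,y)=\int e(\xi\cdot x)\cdot\frac1A\sum_{m=1}^Ae(m\xi_1x_d)\,G(U^my)\,d\nu(x,y).\]
By van der Corput's inequality and the pointwise ergodic theorem, for $\mu^k$-almost every $y$ and every $H\ge1$,
\[\limsup_{A\to\infty}\ \sup_\theta\bigg|\frac1A\sum_{m=1}^Ae(m\theta)G(U^my)\bigg|^2\ll\frac1H\sum_{0\le h<H}\big|\langle G\circ U^h,G\rangle\big|.\]
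The right side tends to 0 as $H\to\infty$, because $U$ is mixing. So the integral vanishes for every $\xi$, and $\nu$ is a product.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:indep}]
It suffices to show, for continuous $G$ of compact support on $X^k$, that
\begin{equation}\label{eq:goal}
\sum_\beta\Big(G(\LL_{\beta+r_1},\ldots,\LL_{\beta+r_k})-\int G\,d\mu^k\Big)=o(N^n),
\end{equation}
where the sum is over admissible $\beta$. Fix a large $j_0$, and let $\mathcal Q$ be the set of $q$ with $s_{4^j}(q)\le2^{-j}$ for all $j\ge j_0$. The mean of $s_z$ over any initial segment of $\Z_+$ is at most $1/z$. By Markov's inequality, $\mathcal Q$ omits at most a fraction $2^{1-j_0}$ of such a segment. So, at the cost of an arbitrarily small multiple of $N^n$, we may restrict (\ref{eq:goal}) to $|q|\in\mathcal Q$ and to $|q|\ge\eta N$, for a small $\eta>0$. We treat the two signs of $q$ separately, replacing $\ell_n$ by $-\ell_n$ when $q<0$.

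Now divide the range of $(b,q)/N$ into a fixed number of very small cubes, discarding those on the boundary. On each cube, all of the matrices $h_{\beta+r_j}$ of Lemma \ref{lemma:lattice}(2) are close to one matrix $h$. As $G$ is uniformly continuous, we may replace them by $h$, again at an arbitrarily small cost. For fixed $q$, the point $b/q$ then ranges over a cube of side less than 1. Since $h$ preserves $\mu$, Lemma \ref{lemma:joining} shows that the sum over these $b$ is $o(q^d)$. This is uniform in $q$ and in the cube, since otherwise we could pass to a subsequence along which the cubes converge. Summing over $q$ proves (\ref{eq:goal}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:almost}]
Suppose first that $f$ is bounded. Let $\psi(a)=f(\Phi(a))-\int f(\rho)\,d\mu$ for primitive $a$, and let $\psi(a)=0$ otherwise. Let $A_H(c)$ be the mean of $\psi$ over the integer points of $c+[-H,H]^n$, and choose $c$ uniformly in $[N,2N]^n$. Theorem \ref{thm:indep}, applied to the shifts $0$ and $r$, gives $\E[\psi(c)\psi(c+r)]\to0$ for each fixed $r\neq0$. So $\E A_H^2\ll_fH^{-n}+o(1)$ for fixed $H$. Up to an error $O_f(H/R)$, the quantity $A_R(c)$ is the mean of $A_H$ over $c+[-R,R]^n$. Since $R/N\to0$, it follows that $\E|A_R|\le\E|A_H|+o(1)$. Letting $H\to\infty$ gives $\E|A_R|\to0$.

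For $f(x)=x$ we get the same conclusion by truncation, because Lemma \ref{lemma:cube}(2), applied to cubes of side $\asymp N$, shows that $\Phi$ is uniformly integrable on $[N/2,3N]^n$.

It remains to see that the primitive vectors are not too sparse. In any cube of radius $R$, the multiples of primes $p\le z$ form a fraction at most $\sum_pp^{-3}+o(1)\le1/4$. The fraction of multiples of larger primes has mean $O(1/z)+o(1)$ over $c$. So for all but $o(N^n)$ centers, at least half of the cube is primitive, and the corollary follows.
\end{proof}

\section{Proof of Theorem \ref{thm:real}}
The vectors $a(t)$ are the integer points of a long, thin tube. We change basis to make this tube nearly round, and then we apply Lemma \ref{lemma:cube}. Let $Y=T^{1/n}$ and $\alpha=(\alpha_1,\ldots,\alpha_d,1)$. For $a,\ell\in\R^n$, let
\[z(a)=\Big(a_1-\alpha_1a_n,\ \ldots,\ a_d-\alpha_da_n,\ \frac{a_n}T\Big)\qquad\text{and}\qquad\tilde\ell=\big(\ell^{(1)},\ldots,\ell^{(d)},\ T\,\ell\cdot\alpha\big),\]
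where $\ell^{(i)}$ is the $i$th coordinate of $\ell$. Then $\ell\cdot a=\tilde\ell\cdot z(a)$. The $a(t)$ with $1\le t\le T$ are exactly the integer vectors for which $z(a)$ lies in $\mathcal K=(-1,0]^d\times(0,1]$.

Schmidt's theorem \cite{Schmidt70} states that $|\ell\cdot\alpha|\gg_\varepsilon\big(\max_{i\le d}|\ell^{(i)}|\big)^{-d-\varepsilon}$ for every $\varepsilon>0$ and every $\ell\in\Z^n$ whose first $d$ coordinates are not all zero. Hence $|\tilde\ell|\ge Y^{1-o(1)}$ for all nonzero $\ell\in\Z^n$. The vectors $\tilde\ell$ form a lattice of determinant $Y^n$, so all of its successive minima are $Y^{1+o(1)}$. Thus $\Z^n$ has a basis $\ell_1,\ldots,\ell_n$, depending on $T$, with $|\tilde\ell_i|=Y^{1+o(1)}$. The coordinates of $a$ in the sense of Lemma \ref{lemma:lattice}(2) are $(b,q)=Wz(a)$, where $W$ has rows $\tilde\ell_i$. We have $|\det W|=T$, and so $\|W^{-1}\|\le Y^{-1+o(1)}$.

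Tile $(b,q)$-space by cubes of side $R=Y^{1-1/(2d)}$. In $z$-space, each has diameter at most $Y^{-1/(2d)+o(1)}$. Keep only the cubes that lie in $W\mathcal K$ and on which
\[z_n\ge\frac1{\log T}\qquad\text{and}\qquad|q|\ge\frac{|\tilde\ell_n|}{\log T}.\]
In $z$-space, the other cubes that meet $W\mathcal K$ lie in a bounded number of slabs of width $O(1/\log T)$. Each cube has $(1+o(1))R^n$ integer points, so we have discarded only $o(T)$ values of $t$.

Consider a cube that was kept. Replacing $\ell_n$ by $-\ell_n$ if necessary, $q$ is positive on it. We have $q=Y^{1+o(1)}$, and so $R/q\to0$ and $R/q^{(d-1)/d}\to\infty$. Also $|b_i/q|\le Y^{o(1)}$, and $b_i/q$ varies by at most $Y^{-1/(2d)+o(1)}$ across the cube. So the matrix $H$ of Lemma \ref{lemma:lattice}(2) has norm at most $Y^{1+o(1)}$ and varies by at most $Y^{1-1/(2d)+o(1)}$. Since $|\det H|=t/q=Y^{d+o(1)}$, we get $\|H^{-1}\|\le Y^{-1+o(1)}$. Finally, $a(t)/t\to\alpha$ uniformly. It follows that $h_a=(I+o(1))h$ throughout the cube, for a single matrix $h$ with $\det h=\pm1$ and $\|h\|\le Y^{o(1)}$.

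By Lemma \ref{lemma:cube}(1), the cube contains $\asymp R^n$ primitive vectors, and their lattices $\LL_a$ equidistribute in $X$. This holds for every choice of one kept cube for each $T$, so it holds uniformly over the kept cubes. Together they contain $\gg T$ primitive vectors, so the discarded values of $t$ are negligible. Therefore $\LL_{a(t)}$ converges in distribution to $\mu$, and $\Phi(a(t))=\rho(\LL_{a(t)})$ converges to Marklof's law.

\begin{thebibliography}{99}

\bibitem{AHH11}
Iskander Aliev, Martin Henk, and Aicke Hinrichs.
\newblock Expected Frobenius numbers.
\newblock {\em J. Combin. Theory Ser. A}, 118:525--531, 2011.

\bibitem{Arnold99}
Vladimir I. Arnold.
\newblock Weak asymptotics for the numbers of solutions of Diophantine problems.
\newblock {\em Funct. Anal. Appl.}, 33:292--293, 1999.

\bibitem{Arnold04}
Vladimir I. Arnold.
\newblock {\em Arnold's Problems}.
\newblock Springer and PHASIS, 2004.

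\bibitem{BKL26}
Michael Bersudsky, Seongmin Kim, and Seonhee Lim.
\newblock Irreducible $\mathrm{SL}_2(\R)$-action on projective $k$-lattices and Frobenius numbers.
\newblock arXiv:2611.23579, 2026.

\bibitem{BGW17}
Tristram Bogart, John Goodrick, and Kevin Woods.
\newblock Parametric Presburger arithmetic: logic, combinatorics, and quasi-polynomial behavior.
\newblock {\em Discrete Analysis}, Paper 4, 2017.

\bibitem{BS07}
Jean Bourgain and Yakov G. Sinai.
\newblock Limit behaviour of large Frobenius numbers.
\newblock {\em Russian Math. Surveys}, 62:713--725, 2007.

\bibitem{Cassels59}
J. W. S. Cassels.
\newblock {\em An Introduction to the Geometry of Numbers}.
\newblock Springer, 1959.

\bibitem{COU01}
Laurent Clozel, Hee Oh, and Emmanuel Ullmo.
\newblock Hecke operators and equidistribution of Hecke points.
\newblock {\em Invent. Math.}, 144:327--351, 2001.

\bibitem{EMSS16}
Manfred Einsiedler, Shahar Mozes, Nimish Shah, and Uri Shapira.
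\newblock Equidistribution of primitive rational points on expanding horospheres.
\newblock {\em Compos. Math.}, 152:667--692, 2016.

\bibitem{EHL23}
Daniel El-Baz, Bingrong Huang, and Min Lee.
\newblock Effective joint equidistribution of primitive rational points on expanding horospheres.
\newblock {\em J. Eur. Math. Soc.}, 25:2295--2317, 2023.

\bibitem{Furstenberg77}
Harry Furstenberg.
\newblock Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions.
\newblock {\em J. Analyse Math.}, 31:204--256, 1977.

\bibitem{HM79}
Roger E. Howe and Calvin C. Moore.
\newblock Asymptotic properties of unitary representations.
\newblock {\em J. Funct. Anal.}, 32:72--96, 1979.

\bibitem{Kannan92}
Ravi Kannan.
\newblock Lattice translates of a polytope and the Frobenius problem.
\newblock {\em Combinatorica}, 12:161--177, 1992.

\bibitem{Li15}
Han Li.
\newblock Effective limit distribution of the Frobenius numbers.
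\newblock {\em Compos. Math.}, 151:898--916, 2015.

\bibitem{Marklof10}
Jens Marklof.
\newblock The asymptotic distribution of Frobenius numbers.
\newblock {\em Invent. Math.}, 181:179--207, 2010.

\bibitem{Rogers55}
C. A. Rogers.
\newblock Mean values over the space of lattices.
\newblock {\em Acta Math.}, 94:249--287, 1955.

\bibitem{RW15}
Bjarke Hammersholt Roune and Kevin Woods.
\newblock The parametric Frobenius problem.
\newblock {\em Electron. J. Combin.}, 22(2):\#P2.36, 2015.

\bibitem{Schmidt70}
Wolfgang M. Schmidt.
\newblock Simultaneous approximation to algebraic numbers by rationals.
\newblock {\em Acta Math.}, 125:189--201, 1970.

\bibitem{Shen15}
Bobby Shen.
\newblock The parametric Frobenius problem and parametric exclusion.
\newblock arXiv:1510.01349, 2015.

\bibitem{Strom12}
Andreas Str\"ombergsson.
\newblock On the limit distribution of Frobenius numbers.
\newblock {\em Acta Arith.}, 152:81--107, 2012.

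\bibitem{Ustinov09}
Alexey V. Ustinov.
\newblock The solution of Arnold's problem on the weak asymptotics of Frobenius numbers with three arguments.
\newblock {\em Sb. Math.}, 200:597--627, 2009.

\end{thebibliography}

\end{document}
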